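\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}

\title[Uniform depth bounds via the second Hilbert coefficient]
{Uniform depth bounds for associated graded rings via the second Hilbert coefficient}
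\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A30, 13D40; Secondary 13D05, 13H10}

\begin{abstract}
Let $I$ be an $\m$-primary ideal of a Cohen-Macaulay local ring $(R,\m)$, with minimal reduction $J$. We prove that $\dim R-\depth\gr_I(R)$ is bounded by a function of the single integer $\sum n\lambda(I^{n+1}/JI^n)-e_2(I)$. Corso, Polini and Rossi treated the values up to $2$ of this integer, and up to $4$ for integrally closed ideals. We find the optimal bound for the values up to $5$ and $7$ respectively. In general the bound is governed by Stillman's problem on projective dimension, and it cannot be polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(R,\m)$ be a $d$-dimensional Cohen-Macaulay local ring whose residue field $k$ is infinite, and let $I$ be an $\m$-primary ideal. The {\it Hilbert coefficients} $e_i$ of $I$ are defined by the equality
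\[
\lambda(R/I^n)=\sum_{i=0}^d(-1)^ie_i\binom{n+d-i-1}{d-i}\qquad(n\gg0).
\]
Our subject is how much they determine about the depth of the {\it associated graded ring} $G=\gr_I(R)$. Fix a minimal reduction $J$ of $I$ and put
\[
v_n=\lambda(I^{n+1}/JI^n),\qquad
\delta_1=\sum_{n\ge0}v_n-e_1,\qquad
\delta_2=\sum_{n\ge1}nv_n-e_2 .
\]

S. Huckaba and T. Marley \cite{HM} and M. Vaz Pinto \cite{Vaz} proved that $\delta_1\ge0$, with equality exactly when $\depth G\ge d-1$. If $\delta_1=1$ then $\depth G\ge d-2$, by H.-J. Wang \cite{W} and C. Polini \cite{P}. This was refined by G. Colom\'e-Nin and J. Elias \cite{CE}. The natural continuation $\depth G\ge d-1-\delta_1$ is false: Wang found a counterexample in dimension six (see the introduction of \cite{CE}).

The corresponding results on $e_2$ are due to A. Corso, C. Polini and M.E. Rossi \cite[3.1, 3.3]{CPR}. They proved that $\delta_2\ge0$, again with equality exactly when $\depth G\ge d-1$. They also proved that $\depth G\ge d-2$ if $\delta_2\le2$, or if $I$ is integrally closed and $\delta_2\le4$. These hypotheses force $\delta_1\le1$; see also A. Mafi and D. Naderi \cite{MN}. Other bounds on $e_2$ and their extremal cases have been studied recently in \cite{DMP,PS}. We know of no earlier depth estimate that uses only a larger value of $\delta_2$.

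We obtain such an estimate for every value of $\delta_2$. By Corollary~\ref{uniform}, there is a function $f$, independent of $R$, $I$, $J$ and $d$, such that
\[
\depth\gr_I(R)\ \ge\ d-f(\delta_2).
\]
Corollary~\ref{table} gives the first bounds, and all of them are attained. For $\delta_2=3,4,5$ the depth is at least $d-3$, $d-4$, $d-6$ respectively. For integrally closed ideals with $\delta_2=5,6,7$ it is at least $d-3$, $d-4$, $d-5$ respectively. This behavior is special to $e_2$. For instance, in every dimension $d\ge3$ there is a maximal ideal with $\delta_1=2$ and $\depth G=0$ (Remark~\ref{others}).

Both corollaries come from Theorem~\ref{main}. Take $s=1$, or $s=2$ if $I$ is integrally closed, and suppose that $\depth G<d-1$. The theorem first sharpens the inequality of \cite{CPR} to $\delta_2\ge s\delta_1+1$. When $R$ contains a field, it then produces an ideal $\fa$ of $B=k[T_1,\dots,T_d]$, generated by $\delta_1+1$ forms of degree $\delta_2-s\delta_1$, such that
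\[
\depth\gr_I(R)=\depth B/\fa .
\]
The solution of Stillman's conjecture by T. Ananyan and M. Hochster \cite{AH} now bounds $d-\depth G$. When $R$ contains no field, a d\'evissage gives a uniform bound which in general is weaker; the two corollaries hold in all characteristics. The closest precedents for the displayed equality are theorems of S. Goto, K. Nishida and K. Ozeki \cite{GNO} and of K. Ozeki and M.E. Rossi \cite{OR}. There $e_1$ is almost minimal, the relevant Sally module has rank one, and that module is itself an ideal generated by linear forms. We impose no condition on the rank.

In Section~4 we go in the opposite direction, from ideals of $B$ to local rings. Theorem~\ref{sharp} shows that the Stillman bound in Theorem~\ref{main} is attained for every number of forms and every degree. As a consequence, the existence of $f$ implies Stillman's conjecture, and $f$ cannot be a polynomial.

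\section{Preliminaries}

\noindent We keep the notation of the introduction. We assume $d\ge2$, since our depth estimates are trivial otherwise. The $h$-polynomial of $I$ is $h_I(t)=(1-t)^d\sum_n\lambda(I^n/I^{n+1})t^n$, and $e_i=h_I^{(i)}(1)/i!$. For an integer $s\ge1$ consider the condition
\[
(\ast_s)\qquad\qquad J\cap I^n=JI^{n-1}\quad\text{for }1\le n\le s .
\]
Condition $(\ast_1)$ always holds. By Huneke \cite[4.7]{H} and Itoh \cite[1]{It} one has $J\cap\overline{J^2}=J\overline J$, so $(\ast_2)$ holds if $I$ is integrally closed.

Let $\St(n,D)$ be the supremum of $\pd S/\fa$, where $S$ is a standard graded polynomial ring over any field, in any number of variables, and $\fa$ is generated by at most $n$ forms of degree $D\ge1$. It is finite by \cite[Theorem C]{AH}. One has
\begin{equation}\label{values}
\St(2,D)=2,\quad \St(n,1)=n,\quad \St(3,2)=4,\quad \St(4,2)=6,\quad \St(3,3)=5 .
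\end{equation}
The first two values are elementary. The third is due to Eisenbud and Huneke (see \cite{MS}), and the last two are the main theorems of \cite{HMMS} and \cite{MM}.

We also need the version for modules \cite[Theorems C, D(a), E(a)]{AH}. For a homogeneous map of finite graded free $S$-modules, it bounds the projective dimension of the cokernel, and the number and degrees of the minimal generators of the kernel, in terms of the ranks and twists of the two free modules only. These invariants do not change under field extension, so the field is arbitrary. Say that a graded $S$-module has {\it size at most} $b$ if it has a homogeneous presentation with at most $b$ generators and at most $b$ relations, all of degrees in $[-b,b]$.

\begin{Lemma}\label{size}
There is an increasing function $\theta$, independent of $S$ and with $\theta(b)\ge b$, that has the following property. If $N\to N'$ is a map of degree zero between modules of size at most $b$, then its kernel and cokernel have size at most $\theta(b)$, and $\pd N\le\theta(b)$.
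\end{Lemma}

\begin{proof}
The claim on the cokernel is clear, and the one on $\pd N$ was just quoted. Let $W_1\to W_0$ and $W_1'\to W_0'$ be the presentations, and lift the map to $W_0\to W_0'$. The preimage in $W_0$ of the kernel is the projection of $\ker(W_0\oplus W_1'\to W_0')$. Hence it is the image of a map $W\to W_0$, with $W$ free of bounded rank and twists. The relations among the resulting generators of $\ker(N\to N')$ form the projection to $W$ of $\ker(W\oplus W_1\to W_0)$, whose generators are again bounded in number and degree.
\end{proof}

Next we fix coefficients. If $R$ contains a field, set $C=k$ and $\pi=0$. Otherwise $k$ has characteristic $p>0$; let $C$ be a complete discrete valuation ring with maximal ideal $pC$ and residue field $k$, and set $\pi=p$. Cohen's theorem gives a local map $C\to\widehat R$ inducing the identity on $k$. Thus an $R$-module of finite length is a $C$-module of the same length. Let $A=k$ in the first case, and let $A=C/p^\nu C$ in the second, with $\nu$ as large as needed. We put
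\[
P=A[T_1,\dots,T_d],\qquad \p=\pi P,\qquad B=P/\p=k[T_1,\dots,T_d],
\]
and we write $T$ for $T_1,\dots,T_d$. The ring $P$ is Gorenstein, and $\p$ is its only minimal prime.

For a finite graded $P$-module $N$ set
\[
h_N(t)=(1-t)^d\sum_n\lambda(N_n)t^n,\qquad
\rho(N)=h_N(1)=\lambda(N_\p),\qquad \gamma(N)=h_N'(1).
\]
Both $\rho$ and $\gamma$ are additive, and $\gamma(N(b))=\gamma(N)-b\rho(N)$. We call $N$ {\it unmixed} if $\Ass N\subseteq\{\p\}$, that is, if $N\subseteq N_\p$. For a graded submodule $Y$ of an unmixed module $N$, its {\it saturation} is $Y^{\sat}=N\cap Y_\p$. The following facts will be used repeatedly.

\begin{itemize}
\item[(F1)] If $\rho(N)=0$ then $\gamma(N)\le0$, with equality if and only if $\dim N\le d-2$. Indeed, $-\gamma(N)$ is the multiplicity of $N$ in dimension $d-1$. In particular $\gamma(Y^{\sat})\le\gamma(Y)$.
\item[(F2)] If $N$ is unmixed and $\rho(N)=r\ge1$, then $\pi^rN=0$. If $r=1$, then $N$ is a torsion-free $B$-module of rank one. Hence $N\cong\fc(b)$, where $\fc$ is either $B$ or a homogeneous ideal of height at least two, and $b=-\gamma(N)$.
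\item[(F3)] Every graded submodule $Y$ of $P^n$ has $\gamma(Y)\ge0$. Indeed, $P^n$ has a filtration with factors $B$, so $Y$ has one whose factors are ideals $\mathfrak b$ of $B$. For $\mathfrak b\ne0$ one has $\gamma(\mathfrak b)=-\gamma(B/\mathfrak b)\ge0$.
\end{itemize}

We work with the module
\[
M=\bigoplus_{n\ge s}I^{n+1}/J^{n+1-s}I^s ,
\]
where the $n$-th summand has degree $n$, and $T_i$ acts as the $i$-th generator of $J$. For $s=1$ this is the Sally module of Vasconcelos \cite{V}. For larger $s$ it was introduced in \cite{Vaz}. It is a finite graded $P$-module, and $M/TM=\bigoplus_{n\ge s}I^{n+1}/JI^n$. The next lemma is known for $s=1,2$ (see \cite{V,GNO,OR}). We give a proof for all $s$, using the module $\bigoplus R/I^{n+1}$ in the manner of Puthenpurakal \cite{Pu}.

\begin{Lemma}\label{sally}
Assume $(\ast_s)$. Then:
\begin{itemize}
\item[$(a)$] $M$ is unmixed;
\item[$(b)$] $h_I(t)=e_0+(t-1)\big(\sum_{n<s}v_nt^n+h_M(t)\big)$;
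\item[$(c)$] if $M$ is zero or maximal Cohen-Macaulay then $\depth G\ge d-1$, and otherwise $\depth G=\depth M-1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Set $E_n=R$ for $n\le0$, $E_n=I^n$ for $1\le n\le s$, and $E_n=J^{n-s}I^s$ for $n\ge s$. Then $J\cap E_n=JE_{n-1}$ for all $n\ge1$. The finite graded module $G'=\bigoplus E_n/E_{n+1}$ has dimension $d$ and multiplicity $e_0$, because $J^n\subseteq E_n\subseteq I^n$. Also $G'/TG'\cong\bigoplus(E_n+J)/(E_{n+1}+J)$ has length $\lambda(R/J)=e_0$. Hence $G'$ is Cohen-Macaulay.

Consider the $R[T]$-modules $L=\bigoplus_{n\ge0}R/I^{n+1}$ and $L'=\bigoplus_{n\ge0}R/E_{n+1}$. There are exact sequences
\[
0\to M\to L'\to L\to0,\qquad\qquad 0\to G\to L\xrightarrow{\ u\ }L(-1)\to0,
\]
where $u$ is given by the natural surjections. The module $L'$ is the increasing union of the submodules $\bigoplus_nE_{n+1-j}/E_{n+1}$, $j\ge0$, whose successive quotients are shifts of $G'$. For $j\ge1$ these submodules are therefore maximal Cohen-Macaulay. One of them contains $M$, which proves $(a)$.

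It also follows that $T$ is a regular sequence on $L'$. The component of degree $n$ of $L'/TL'$ is $R/(J+E_{n+1})$. Its length is $e_0-v_n$ for $n<s$ and $e_0$ for $n\ge s$. The first sequence thus gives
\[
h_M(t)=\frac{e_0}{1-t}-\sum_{n<s}v_nt^n-\frac{h_I(t)}{1-t},
\]
which is $(b)$.

Write $H^i$ for local cohomology with support in $(T)$. Since $H^i(L')=0$ for $i<d$, we have $H^i(L)\cong H^{i+1}(M)$ for $i\le d-2$. Suppose that $H^i(L)=0$ for $i<g$. The second sequence shows that $H^i(G)=0$ for $i<g$, and that $H^g(G)$ is the kernel of $u$ on $H^g(L)$. Every element of $L$, hence of $H^g(L)$, is killed by a power of $u$. So $H^g(G)\ne0$ whenever $H^g(L)\ne0$. This proves $(c)$.
\end{proof}

The last lemma is a standard general position argument.

\begin{Lemma}\label{general}
Let $N$ be a finite graded unmixed $P$-module with $\rho(N)=r$. Suppose that $w_1,\dots,w_m\in N$ generate $N_\q$ for every prime $\q$ of height at most one. Then so do $r+1$ suitable $A$-linear combinations of $w_1,\dots,w_m$.
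\end{Lemma}

\begin{proof}
Let $U\subseteq\operatorname{Spec}P=\operatorname{Spec}B$ be the open set of primes $\q$ such that the $w_j$ generate $N_\q$ and $\mu(N_\q)\le r$. The filtration of $N$ by the submodules $0:_N\pi^j$ has torsion-free factors over $B$, of total rank $r$. These factors are free at primes of height at most one, so $U$ contains all such primes.

Let $\mathbb M$ be the affine space of $(r+1)\times m$ matrices over $k$. Let $\Sigma\subseteq U\times\mathbb M$ be the closed set where the corresponding $r+1$ combinations fail to generate $N/\pi N$. Consider the fiber of $\Sigma$ over $\q\in U$, and put $\mu=\mu(N_\q)$. The fiber is empty if $\mu=0$. Otherwise it is the preimage, under a surjective linear map, of the variety of $(r+1)\times\mu$ matrices of rank less than $\mu$, and so has codimension $r+2-\mu\ge2$. Hence $\dim\Sigma\le d-2+\dim\mathbb M$. As $k$ is infinite, some $k$-point of $\mathbb M$ has a fiber of dimension at most $d-2$. Lift this matrix to $A$ and apply Nakayama's lemma.
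\end{proof}

\section{Results on the defect of the second Hilbert coefficient}

\noindent We begin with the main theorem. It applies to every $\m$-primary ideal with $s=1$, and to every integrally closed one with $s=2$.

\begin{Theorem}\label{main}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$ with infinite residue field $k$. Let $I$ be an $\m$-primary ideal with a minimal reduction $J$ satisfying $(\ast_s)$. Assume that $\depth\gr_I(R)<d-1$, and set $r=\delta_1$ and $D=\delta_2-s\delta_1$. Then $r\ge1$ and $D\ge1$, and the following hold.
\begin{itemize}
\item[$(a)$] One has $\depth\gr_I(R)\ge d-\beta(r,D)$, where $\beta(r,D)$ is an integer depending only on $r$ and $D$.
\item[$(b)$] Suppose that $R$ contains a field or that $\min\{r,D\}=1$. Then there is an ideal $\fa\subset B=k[T_1,\dots,T_d]$ of height at least two, minimally generated by $r+1$ forms of degree $D$, such that $\depth\gr_I(R)=\depth B/\fa$ and
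\[
h_I(t)=e_0+(t-1)\Big(\sum_{n\ge0}v_nt^n-(r+1)t^s+t^{s-D}h_{\fa}(t)\Big).
\]
\item[$(c)$] Suppose that $R$ contains a field, or that $\min\{r,D\}=1$, or that $r+D\le5$. Then
\[
\depth\gr_I(R)\ge d-\St(r+1,D).
\]
\end{itemize}
\end{Theorem}

The rank of $M$ and the number and degrees of its generators do not appear in the statement. To eliminate them we pass to the kernel of a Cohen-Macaulay cover of $M$, and embed this kernel in a free module of rank $r+1$. Kernels of similar comparison maps were used in \cite{Vaz,W,P,CE} to study $\delta_1$. Lowering the rank by a general projection is an idea familiar from Bruns' theorem on three-generated ideals \cite{Br}. The new point is that $\delta_2$ determines the degrees that occur after the projection.

\begin{Proposition}\label{embed}
Assume $(\ast_s)$. If $\depth G\ge d-1$, then $\delta_1=\delta_2=0$. Otherwise $r=\delta_1\ge1$, and there is a graded submodule $Z$ of $F=P^{r+1}$ such that:
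\begin{itemize}
\item[$(a)$] $F/Z$ is unmixed, and $Z$ has no nonzero element of degree zero;
\item[$(b)$] $h_I(t)=e_0+(t-1)\big(\sum_{n\ge0}v_nt^n-t^sh_Z(t)\big)$;
\item[$(c)$] $\rho(Z)=r$ and $\gamma(Z)=\delta_2-s\delta_1$;
\item[$(d)$] $\depth Z=\depth G+2$.
\end{itemize}
\end{Proposition}

\begin{proof}
We first construct the cover. Choose homogeneous elements $m_1,\dots,m_q$ of $M$, of degrees $s\le a_1\le\dots\le a_q$, whose residues give a decomposition $M/TM=\bigoplus C\overline m_i$. Let $\ell_i\ge1$ be the length of $C\overline m_i$. If $C=k$, put $X=\bigoplus B(-a_i)$. Otherwise there are relations
\[
p^{\ell_i}m_i=\sum_{a_j<a_i}c_{ij}m_j\qquad(1\le i\le q),
\]
with $c_{ij}\in C[T]$ homogeneous of degree $a_i-a_j$. In this case let $X$ be the $C[T]$-module presented by $q$ generators and just these $q$ relations. The presentation matrix is triangular with nonzero diagonal entries, so $X$ has a filtration with factors $(C/p^{\ell_i}C)[T](-a_i)$. We take $\nu$ so large that $X$ is a $P$-module.

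In both cases $X$ has a finite filtration with factors $B(-a)$, $a\ge s$. Moreover there is a surjection $X\to M$ that induces an isomorphism $X/TX\cong M/TM$. Thus $X$ is zero or maximal Cohen-Macaulay, and $h_X=\sum_{n\ge s}v_nt^n$. The kernel $K$ of $X\to M$ lies in $TX$, so $K_n=0$ for $n\le s$. By Lemma~\ref{sally}$(b)$,
\begin{equation}\label{hK}
h_I(t)=e_0+(t-1)\Big(\sum_{n\ge0}v_nt^n-h_K(t)\Big).
\end{equation}
Differentiating at $t=1$ gives $\rho(K)=\delta_1$ and $\gamma(K)=\delta_2$.

If $\depth G\ge d-1$, then $M$ is zero or maximal Cohen-Macaulay by Lemma~\ref{sally}$(c)$. Hence $h_M=h_X$, so $K=0$ and $\delta_1=\delta_2=0$. From now on let $\depth G<d-1$. Then $M\ne0$ and $\depth M=\depth G+1<d$. It follows that $K\ne0$ and $\depth K=\depth G+2$. Since $X$ is maximal Cohen-Macaulay and $M$ is unmixed,
\begin{equation}\label{S2}
\depth K_\q\ge\min\{2,\operatorname{ht}\q\}\quad\text{for every prime }\q\text{ of }P .
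\end{equation}
In particular $K$ is unmixed, and $r=\rho(K)\ge1$.

We now construct the embedding. Write $N^*=\operatorname{Hom}_P(N,P)$. Over the Gorenstein ring $P$ and its localizations, this functor is an exact duality on maximal Cohen-Macaulay modules, and $B^*\cong B$. Hence $X^*$ has a filtration with factors $B(a)$, $a\ge s$, and is generated in degrees at most $-s$. Its component of degree $-s$ therefore generates it at every prime that does not contain $(T)$. As $d\ge2$, this includes every prime $\q$ of height at most one. For such $\q$ the module $M_\q$ is maximal Cohen-Macaulay, so $X^*_\q\to K^*_\q$ is onto.

The module $K^*$ is unmixed and $\rho(K^*)=r$. By Lemma~\ref{general}, some $r+1$ elements of degree $-s$ of $K^*$ generate it at all primes of height at most one. They define a map of degree zero
\[
\varphi\colon K(s)\longrightarrow F=P^{r+1}.
\]
Let $\operatorname{ht}\q\le1$. Then $\varphi^*_\q$ is surjective, and its kernel $W$ is maximal Cohen-Macaulay, being a submodule of $F^*_\q$. Dualizing gives an exact sequence
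\[
0\to K_\q\xrightarrow{\ \varphi\ }F_\q\to W^*\to0 .
\]
Hence $\varphi$ is injective, because $K$ is unmixed, and its cokernel has no associated prime of height one. By \eqref{S2} and the depth lemma, the cokernel has no associated prime of larger height either. So $Z=\varphi(K(s))$ satisfies $(a)$. Properties $(b)$, $(c)$ and $(d)$ follow from $Z\cong K(s)$.
\end{proof}

For $Z\subseteq F$ as above, put $F'=0:_F\pi\cong B^{r+1}$ and $Z'=Z\cap F'$. Since $F/Z$ and $F/F'$ are unmixed, $Z'$ is saturated in $F$.

\begin{Lemma}\label{positive}
Every nonzero graded submodule $Y$ of $Z'$ has $\gamma(Y)\ge1$. Consequently $D=\gamma(Z)\ge1$ and $\pi^{\min\{r,D\}}Z=0$.
\end{Lemma}

\begin{proof}
We have $Y^{\sat}\subseteq Z'$ and $0\le\gamma(Y^{\sat})\le\gamma(Y)$. So it suffices to exclude that $Y$ is saturated and $\gamma(Y)=0$. Such a $Y$ is a reflexive $B$-module, since $F'/Y$ is torsion-free. Let $q$ be its rank. The projection of $F'$ onto $q$ suitable coordinates embeds $Y$ in $B^q$. The cokernel has $\rho=\gamma=0$, so its dimension is at most $d-2$ by (F1). Reflexivity forces $Y\cong B^q$. This is impossible, since $Z$ has no nonzero element of degree zero.

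Let $j\ge1$ be minimal with $\pi^jZ=0$. For $1\le i\le j$ the module $(0:_Z\pi^i)/(0:_Z\pi^{i-1})$ is nonzero, and multiplication by $\pi^{i-1}$ embeds it in $Z'$ (here $\pi^0=1$). Additivity of $\gamma$ gives $D\ge j$. Finally $r\ge j$ by (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z\subseteq F$ be as in Proposition~\ref{embed}. We have already shown that $r\ge1$ and $D\ge1$.

\smallskip
$(b)$ The hypothesis and Lemma~\ref{positive} give $\pi Z=0$, and this is all we use. Thus $Z\subseteq F'$, and $F'/Z$ is unmixed with $\rho=1$ and $\gamma=-D$. By (F2) there is an exact sequence
\[
0\to Z\to B^{r+1}\to\fa(D)\to0,
\]
where $\fa$ has height at least two. The images of the basis vectors are forms of degree $D\ge1$. They are linearly independent by Proposition~\ref{embed}$(a)$. Since $\depth B/\fa\le d-2$, we get $\depth B/\fa=\depth Z-2=\depth G$. The formula for $h_I$ follows from $h_Z=r+1-t^{-D}h_\fa$.

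\smallskip
$(a)$ As $\pi^rZ=0$, in this part we may replace $F$ by $0:_F\pi^r$. Then $F$ has a filtration by graded submodules
\[
0=F^0\subset F^1\subset\dots\subset F^\ell=F,\qquad F^j/F^{j-1}\cong B,\qquad \ell\le r(r+1).
\]
For a graded submodule $Y$ of $F$, we refer to the $B$-modules $(Y\cap F^j)/(Y\cap F^{j-1})$ as the {\it layers} of $Y$. We shall bound the size of the layers of $Z$.

Put $Y^i=(Z+F^i)^{\sat}$, so that $Z=Y^0\subseteq Y^1\subseteq\dots\subseteq Y^\ell=F$. By (F1) and (F3),
\[
0\le\gamma(Y^i)\le\gamma(Z+F^i)=D-\gamma(Z\cap F^i)\le D .
\]
Each quotient $Y^i/Y^{i-1}$ is unmixed with $\rho\le1$. By (F2) it embeds in $B(c)$ for some $c$ with $|c|\le D$. Hence $Y^{i-1}$ is the kernel of a map $\psi\colon Y^i\to B(c)$ of degree zero.

Suppose that the layers of $Y^i$ have size at most $b$, where $b\ge D$. Put $N^j=Y^i\cap F^j$ and $Q^j=B(c)/\psi(N^j)$. Then $\psi$ induces maps of $B$-modules
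\[
N^j/N^{j-1}\longrightarrow Q^{j-1}\qquad(1\le j\le\ell).
\]
The cokernel of the $j$-th map is $Q^j$. Its kernel is $\big(N^{j-1}+(N^j\cap\ker\psi)\big)/N^{j-1}$, which is isomorphic to the $j$-th layer of $Y^{i-1}$. The module $Q^0=B(c)$ has size at most $b$. By Lemma~\ref{size} and induction on $j$, both $Q^j$ and the $j$-th layer of $Y^{i-1}$ have size at most $\theta^j(b)$, where $\theta^j$ denotes the $j$-th iterate of $\theta$.

The layers of $Y^\ell=F$ have size at most $1\le D$. Descending from $i=\ell$ to $i=0$, we find that the layers of $Z$ have size at most $\theta^{\ell^2}(D)$. Their projective dimension over $B$ is then at most $\theta^{\ell^2+1}(D)$, so $\depth Z\ge d-\theta^{\ell^2+1}(D)$. By Proposition~\ref{embed}$(d)$ we may take
\[
\beta(r,D)=\theta^{\,r^2(r+1)^2+1}(D)+2 .
\]

\smallskip
$(c)$ If $\pi Z=0$, the claim follows from the proof of $(b)$ and the Auslander-Buchsbaum formula. There remains the case where $\pi Z\ne0$ and $(r,D)$ is $(2,2)$, $(2,3)$ or $(3,2)$. Here $\St(r+1,D)\ge4$ by \eqref{values}, so it is enough to prove that $\depth Z\ge d-2$.

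By Lemma~\ref{positive} we have $\pi^2Z=0$. Thus $Y=\pi Z\cong Z/Z'$ is a nonzero submodule of $Z'$. From $\rho(Y)\le\rho(Z')$ and $\rho(Y)+\rho(Z')=r\le3$ we get $\rho(Y)=1$. Also $\gamma(Y)+\gamma(Z')=D$, and both summands are positive. If $D=3$ then $r=2$, so $\rho(Z'/Y)=0$ and $\gamma(Z')\le\gamma(Y)$ by (F1). In all three cases, therefore, $\gamma(Z')=1$.

The $B$-module $Q=F'/Z'$ is torsion-free of rank two. It is generated by $r+1$ elements of degree zero, and $\gamma(Q)=-1$. Let $Q'$ be the saturation in $Q$ of the submodule generated by one nonzero element of degree zero. By (F2),
\[
Q'\cong\fc'(b'),\qquad Q/Q'\cong\fc''(b''),\qquad b'+b''=1 .
\]
Both modules are nonzero in degree zero. Hence $\{b',b''\}=\{0,1\}$, and the module with twist $0$ is isomorphic to $B$. The other one is generated by at most $r$ elements of degree zero. This is clear if it is $Q/Q'$, and if it is $Q'$ it follows from $Q\cong Q'\oplus B$. So that module is $\fl(1)$, for an ideal $\fl$ generated by at most $r\le3$ linear forms. We conclude that $F/Z'$ has a filtration with one factor $\fl(1)$ and all other factors $B$. In particular $F/Z'$, and hence $Z'$, has depth at least $d-2$.

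Now write $Z/Z'\cong\fc(b)$ as in (F2). Let $\q\in\Ass B/\fc$, so that $\operatorname{ht}\q\ge2$. Since $F/Z$ is unmixed,
\[
0\ne H^0_\q(B_\q/\fc_\q)\cong H^1_\q\big((Z/Z')_\q\big)\hookrightarrow H^1_\q\big((F/Z')_\q\big).
\]
By the filtration above, the length of the last module is at most that of $H^1_\q(\fl_\q)\cong H^0_\q(B_\q/\fl_\q)$. This length is $1$ if $\q=\fl$ and $0$ otherwise. So either $\fc=B$, or $\fc$ is $\fl$-primary with $\lambda(B_\fl/\fc_\fl)=1$, that is, $\fc=\fl$. In both cases $\depth Z/Z'\ge d-2$, and therefore $\depth Z\ge d-2$.
\end{proof}

Since $r+D\le\delta_2$, a given value of $\delta_2$ leaves only finitely many pairs $(r,D)$. This yields the two corollaries announced in the introduction.

\begin{Corollary}\label{uniform}
There is a function $f\colon\mathbb N\to\mathbb N$ such that
\[
\depth\gr_I(R)\ge\dim R-f\Big(\sum_{n\ge1}n\lambda(I^{n+1}/JI^n)-e_2\Big)
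\]
for every Cohen-Macaulay local ring $(R,\m)$ with infinite residue field, every $\m$-primary ideal $I$ and every minimal reduction $J$ of $I$. For rings containing a field and $m\ge2$, one may take $f(m)=\max_{1\le r<m}\St(r+1,m-r)$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{main} with $s=1$, and let $f(m)$ be the largest of $1$ and the integers $\beta(r,m-r)$ with $1\le r<m$. For the last assertion use part $(c)$ instead of part $(a)$.
\end{proof}

Explicit, though very large, upper bounds for $\St$ are given in \cite{CLM}. They make $f$ explicit for rings containing a field. In the next statement the first column of each table is \cite[3.3]{CPR}.

\begin{Corollary}\label{table}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$ with infinite residue field, and let $I$ be an $\m$-primary ideal with minimal reduction $J$. If $e_2\ge\sum_{n\ge1}n\lambda(I^{n+1}/JI^n)-m$, then $\depth\gr_I(R)\ge d-c$, where $c$ is given by
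\[
\begin{array}{c|cccc}
\multicolumn{5}{c}{I\text{ arbitrary}}\\[2pt]
m&2&3&4&5\\ \hline
c&2&3&4&6
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
\multicolumn{5}{c}{I\text{ integrally closed}}\\[2pt]
m&4&5&6&7\\ \hline
c&2&3&4&5
\end{array}
\]
None of these values of $c$ can be lowered.
\end{Corollary}

\begin{proof}
We may assume that $\depth G<d-1$. Use Theorem~\ref{main} with $s=1$ for the first table and $s=2$ for the second, so that $sr+D\le m$. If $r=1$ then $\depth G\ge d-2$. No pair $(r,D)$ with $r\ge2$ occurs in the first column. In both tables the second column adds the pair $(2,1)$. For $s=1$ the third column adds $(2,2)$ and $(3,1)$, and the fourth adds $(2,3)$, $(3,2)$ and $(4,1)$. For $s=2$ the third column adds $(2,2)$, and the fourth adds $(2,3)$ and $(3,1)$. All these pairs have $r+D\le5$, so Theorem~\ref{main}$(c)$ and \eqref{values} give the bounds. Example~\ref{linear} below shows that they are attained.
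\end{proof}

\begin{Remark}\label{extremal}
Assume $(\ast_s)$. By Theorem~\ref{main}, $\delta_2$ never lies between $1$ and $s$, and $\delta_2\le2s$ implies $\depth G\ge d-2$. For $s=1,2$ this is \cite[3.3, 3.4]{CPR}. The theorem also settles the case of equality in $\delta_2\ge s\delta_1+1$. There $\fa$ is generated by $\delta_1+1$ independent linear forms. Hence, in any characteristic, $\depth G=d-1-\delta_1$ and
\[
h_I(t)=e_0+(t-1)\Big(\sum_{n\ge0}v_nt^n-(\delta_1+1)t^s+t^{s-1}\big(1-(1-t)^{\delta_1+1}\big)\Big).
\]
\end{Remark}

\begin{Example}
Let $I=(X^2-Y^2,Y^2-Z^2,XY,XZ,YZ)\subset k[\![X,Y,Z]\!]$, and let $J$ be generated by three quadrics. By \cite[3.8, 4.3]{CPR} one has $I^n=\m^{2n}$ for $n\ge2$, so that $(e_0,e_1,e_2)=(8,4,0)$. Moreover $v_0=v_1=3$ and $v_n=0$ for $n\ge2$. Thus $\delta_1=2$ and $\delta_2=3$. Remark~\ref{extremal} with $s=1$ gives $\depth G=0$ and $h_I(t)=5+6t^2-4t^3+t^4$, in agreement with the computation in \cite{CPR}.
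\end{Example}

\section{Results on the sharpness of the bounds}

\noindent All our examples come from one construction. It is modeled on a two-dimensional ring of Wang \cite[3.10]{CPR}, which is the case $\Phi=(T_1\ \,T_2)$, $\varepsilon=1$ below. Examples in which $M$ is a shift of an ideal generated by variables were given in \cite{GNO,OR}.

\begin{Proposition}\label{construct}
Let $k$ be an infinite field. Let $\Phi=(f_{ij})$ be an $m\times n$ matrix of forms of degree $a\ge1$ in $B=k[T_1,\dots,T_d]$. Assume that the columns of $\Phi$ are linearly independent over $k$, and that $N=\operatorname{coker}\Phi$ has dimension at most $d-2$. Let $\varepsilon\in\{0,1\}$ and $s=a+\varepsilon$. Then there are a $d$-dimensional Cohen-Macaulay local ring $(R,\m)$ containing $k$, an $\m$-primary ideal $I$, and a minimal reduction $J$ satisfying $(\ast_s)$ and $I^{s+2}=JI^{s+1}$, such that
\[
\delta_1=n-m,\qquad\delta_2-s\delta_1=ma,\qquad\depth\gr_I(R)=\depth N .
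\]
If $\varepsilon=1$, then $I=\m$.
\end{Proposition}

\begin{proof}
Let $O=k[\![x_1,\dots,x_d]\!]$, with maximal ideal $\n$. We agree that $\n^e=O$ for $e\le0$. Let $R$ be the quotient of $O[y_1,\dots,y_n,z_1,\dots,z_m]$ by the elements
\[
y_jy_l\ \ (j\ne l),\qquad y_jz_i,\qquad z_iz_l,\qquad y_j^{s+1}-\sum_if_{ij}(x)z_i .
\]
These relations imply $y_j^{s+2}=0$. Modulo the monomial relations and the $y_j^{s+2}$, the last $n$ relations are killed by all $y_j$ and $z_i$, so the ideal they generate is their $O$-span. Hence $R$ is $O$-free, with basis $1$, the $y_j^c$ for $1\le c\le s$, and the $z_i$. As the $y_j$ and $z_i$ are nilpotent, $R$ is a Cohen-Macaulay local ring of dimension $d$.

Put $I=(x,y)$ if $\varepsilon=0$ and $I=(x,y,z)=\m$ if $\varepsilon=1$. In both cases $J=\n R$ is a minimal reduction of $I$. Let $V=\bigoplus Oz_i$ and $U=\sum Oy_j^{s+1}\subseteq\n^aV$. For all $q\ge0$ one has
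\[
I^q=\n^q\ \oplus\bigoplus_{j,\ 1\le c\le s}\n^{q-c}y_j^c\ \oplus\ \big(\n^{q-\varepsilon}V+\n^{q-s-1}U\big).
\]
For $q\le s$ the last summand equals $\n^{q-\varepsilon}V$, because $q-\varepsilon\le a$. Condition $(\ast_s)$ now follows from the identity $\n\cap\n^e=\n\cdot\n^{e-1}$, which holds for every integer $e$. For $q\ge s$ we obtain
\[
M_q=I^{q+1}/J^{q+1-s}I^s=\big(\n^{q-s}U+\n^{q+1-\varepsilon}V\big)/\n^{q+1-\varepsilon}V .
\]
This is the component of degree $q-\varepsilon$ of $\operatorname{im}\Phi\subseteq B^m=\gr_\n(V)$. Thus $M\cong(\operatorname{im}\Phi)(-\varepsilon)$.

It follows that $v_s=n$ and $v_q=0$ for $q>s$. Also $h_M=t^\varepsilon(m-h_N)$, so $\rho(M)=m$ and $\gamma(M)=\varepsilon m$ by (F1). Lemma~\ref{sally}$(b)$ gives $\delta_1=n-m$ and $\delta_2=sn-\varepsilon m$, whence $\delta_2-s\delta_1=ma$. Finally $\depth M=\depth N+1<d$, and Lemma~\ref{sally}$(c)$ gives $\depth G=\depth N$.
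\end{proof}

As a function of $r$ and $D$, the bound in Theorem~\ref{main}$(c)$ is therefore exact.

\begin{Theorem}\label{sharp}
Let $r,D\ge1$ and $s=D+1$. There is a Cohen-Macaulay local ring $(R,\m)$ containing a field, with a minimal reduction $J$ of $\m$ satisfying $(\ast_s)$, such that $\delta_1=r$, $\delta_2-s\delta_1=D$ and
\[
\depth\gr_\m(R)=\dim R-\St(r+1,D).
\]
\end{Theorem}

\begin{proof}
Choose an ideal that attains $\St(r+1,D)$; we may assume that the field is infinite. Write its minimal generators as $gf_0,\dots,gf_q$, where $q\le r$ and $g$ is their greatest common divisor. Since $\St(r+1,D)\ge2$, we have $q\ge1$. The $f_i$ thus have a common degree $D'$ with $1\le D'\le D$, and they generate an ideal of the same projective dimension.

Adjoin variables $u_0,\dots,u_r$. Set $f_i'=u_i^{D-D'}f_i$ for $i\le q$, and $f_i'=u_i^D$ for $q<i\le r$. These $r+1$ forms of degree $D$ are linearly independent and have no common factor. Inverting $u_0,\dots,u_q$ shows that the quotient by them has projective dimension at least $\St(r+1,D)$, hence equal to it. Apply Proposition~\ref{construct} to $\Phi=(f_0'\ \cdots\ f_r')$ with $\varepsilon=1$.
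\end{proof}

\begin{Remark}
The ring in Theorem~\ref{sharp} has $\delta_2=(r+1)(D+1)-1$. Hence any function $f$ as in Corollary~\ref{uniform}, even one that is valid only for maximal ideals, satisfies
\[
f\big((r+1)(D+1)-1\big)\ge\St(r+1,D).
\]
The proof applies to any non-principal ideal generated by at most $r+1$ forms of degree $D$. So the existence of $f$ implies the finiteness of $\St$.

To estimate the growth of $f$, consider McCullough's ideal $(u_1^D,\dots,u_D^D,\sum_\mu w_\mu\mu)$ from \cite{Mc}. Here $\mu$ runs over the monomials of degree $D-1$ in the $u_i$, and the $w_\mu$ are further variables. The class of $(u_1\cdots u_D)^{D-1}$ is a nonzero socle element of the quotient. Therefore
\[
f(D^2+2D)\ge\St(D+1,D)\ge D+\binom{2D-2}{D-1}>2^{D-1},
\]
and $f$ is not bounded by any polynomial.
\end{Remark}

To obtain examples with $s=1$ and $s=2$ we use matrices of linear forms. The modules below are submodules of quotients by ideals from the same family \cite{Mc}.

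\begin{Example}\label{linear}
Let $r,D\ge1$, and let $B=k[u,w,t_{ij}\mid1\le i\le D,\ 1\le j\le r-1]$, so that $d=(r-1)D+2$. Put $g_j=\sum_it_{ij}u^{i-1}w^{D-i}$ and
\[
N=(u,w)^{D-1}\big/(u^D,w^D,g_1,\dots,g_{r-1}).
\]
This module has dimension at most $d-2$, and it is generated by the $D$ monomials $u^{i-1}w^{D-i}$. Its relations are the $D-1$ linear syzygies of these monomials, together with one linear relation for each of the $r+1$ forms $u^D,w^D,g_1,\dots,g_{r-1}$. Up to a shift, $N$ is thus the cokernel of a $D\times(D+r)$ matrix of linear forms with linearly independent columns.

The class of $(uw)^{D-1}$ in $N$ is nonzero, as one sees by setting all $t_{ij}=0$. It is killed by $u$ and $w$. It is also killed by each $t_{ij}$, since
\[
t_{ij}(uw)^{D-1}\equiv u^{D-i}w^{i-1}g_j\pmod{(u^D,w^D)}.
\]
Hence $\depth N=0$. Proposition~\ref{construct} with $a=1$ gives ideals in dimension $(r-1)D+2$ with $\depth G=0$ and $\delta_1=r$. For $\varepsilon=0$ one has $\delta_2=r+D$. For $\varepsilon=1$ one has $I=\m$ and $\delta_2=2r+D$.

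With $\varepsilon=0$, the pairs $(r,D)=(1,1),(2,1),(2,2),(3,2)$ give
\[
(\delta_2,\ d-\depth G)=(2,2),\ (3,3),\ (4,4),\ (5,6).
\]
With $\varepsilon=1$, the pairs $(r,D)=(1,2),(2,1),(2,2),(2,3)$ give
\[
(\delta_2,\ d-\depth G)=(4,2),\ (5,3),\ (6,4),\ (7,5).
\]
These are the entries of Corollary~\ref{table}. Adjoining unused variables to $B$ gives the same values in every larger dimension. In particular the inequality $\depth G\ge d-\delta_2$, which holds for $2\le\delta_2\le4$, fails for $\delta_2=5$.
\end{Example}

\begin{Remark}\label{others}
When $\depth G\ge d-1$, formula \eqref{hK} holds with $K=0$. It gives the known equalities $e_i=\sum_n\binom n{i-1}v_n$ for $i\ge1$ (see \cite{HM}). One may therefore ask whether $\delta_i=\sum_n\binom n{i-1}v_n-e_i$ bounds $d-\depth G$ for some $i\ne2$. It does not.

For $i=1$, take $r=2$ and $\varepsilon=1$ in Example~\ref{linear}. In each dimension $d=D+2\ge3$ this gives a maximal ideal with $\delta_1=2$ and $\depth G=0$. So the theorem of Wang and Polini has no analogue for $\delta_1=2$. In particular, the Gorenstein property of $R/I$, which the introduction of \cite{CE} mentions in connection with this case, is not sufficient by itself.

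For $i\ge3$, take $D=1$ and $\varepsilon=0$, so that $M\cong(T_1,\dots,T_d)$ as in \cite{GNO}. Then $v_n=0$ for $n\ge2$ and $h_I(t)=e_0+(v_0+1)(t-1)+(1-t)^{d+1}$. Hence $\delta_i=0$ for $3\le i\le d$, while $\depth G=0$ and $d$ is arbitrary.
\end{Remark}

For rings that contain no field, we have obtained the bound $\St(r+1,D)$ only when $\min\{r,D\}=1$ or $r+D\le5$. We leave the remaining cases open.

\begin{Question}
Does the inequality of Theorem~\ref{main}$(c)$ hold for all $r$ and $D$ when $R$ contains no field?
\end{Question}

\end{document}
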